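\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\lv}{\mathbf{1}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uH}{\underline{H}}

\begin{document}
\title{The Exact Second-Order Coding Rate for an Energy Harvesting Transmitter:\\ Gaussian and Discrete Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an energy harvesting (EH) transmitter with an infinite, initially empty battery. It observes its i.i.d.\ energy arrivals causally, while the receiver does not observe them. The capacity of such a channel is known, but the existing bounds on the $\sqrt n$ backoff from capacity at blocklength $n$ and error probability $\eps$ do not match. We determine this backoff. We first treat the Gaussian channel. If the arrivals have mean $P$, variance $\sigma^2$ and a finite third moment, the logarithm of the largest code size is $\frac n2\log(1+P)+\sqrt{nV}\,\Phi^{-1}(\eps)+O(\log n)$, where $V=\frac{2P(P+2)+\sigma^2}{4(1+P)^2}$. It is achieved by a single Gaussian codebook under a Best-effort Gain control (BG) policy, and the second-order result extends to block arrivals with any sublinear coherence time. We then treat an arbitrary discrete memoryless channel. Its second-order coefficient is the value of a Brownian control problem, which is explicit whenever the optimal input is unique and need not be a Gaussian quantile. In each case we establish an upper bound and then reach it with a virtual system that separates battery outages from channel errors.
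\end{abstract}

\section{Introduction}
An energy harvesting (EH) transmitter pays for its symbols with energy that arrives at random during the transmission. At every time, the energy spent so far may not exceed the energy harvested so far. With an infinite battery, this energy causality constraint has the same capacity as an average power constraint at the harvesting rate~\cite{OU,RSV}. Its price therefore shows only at finite blocklength. Without harvesting, the largest code size at blocklength $n$ and error probability $\eps$ satisfies $\log M^*=nC+\sqrt{nV}\Phi^{-1}(\eps)+o(\sqrt n)$, where $\Phi$ is the standard normal distribution function and $V$ is the channel dispersion~\cite{Strassen,Hayashi,PPV}. The corresponding $\sqrt n$ coefficient of EH channels has been open.

The lower bounds in the literature analyze the two schemes of Ozel and Ulukus~\cite{OU}, save-and-transmit and best-effort. Yang~\cite{Yang} obtains a backoff of $O(\sqrt n\log n)$ for the noiseless binary channel. Fong, Tan and Yang~\cite{FTY} obtain $O(\sqrt{n\log n})$ for the Gaussian channel and for discrete memoryless channels (DMCs), and Shenoy and Sharma~\cite{SS} reduce it to $O(\sqrt n)$. For the Gaussian channel, the coefficient is improved by Fong, Tan and \"Ozg\"ur~\cite{FTO} and by Fong, Yang and Yener~\cite{FYY}, who also allow arrivals that stay constant over blocks. All of these $O(\sqrt n)$ bounds use a silent phase of length $\Theta(\sqrt n)$ and reserve a fixed part of $\eps$ for battery outage. Upper bounds are given in~\cite{SS,FTO}. They do not meet the lower bounds, and~\cite{DSS} records that the exact coefficient is unknown.

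In this paper we close the gap. Let $P$ and $\sigma^2$ be the mean and variance of an arrival. There are two cases.

1) \emph{Gaussian channel}. We show that the dispersion is
\[
\frac{P(P+2)}{2(1+P)^2}+\frac{\sigma^2}{4(1+P)^2},
\]
so the upper bound of~\cite{SS} is tight to second order. Under a third moment condition the remainder is $O(\log n)$. We also find the exact coefficient for block arrivals of any length $L=o(n)$.

2) \emph{Discrete memoryless channel}. We find the coefficient for every DMC with a zero-cost letter and every $P>0$. Typically the dispersion is $V+C'(P)^2\sigma^2$, where $C(\cdot)$ is the capacity-cost function and $V$ is the dispersion without harvesting. This formula can fail in two ways. If $C(\cdot)$ has a corner at $P$, the running minimum of the centered harvest enters the answer. If the optimal inputs have different variances, the transmitter can gain by switching between them in response to the arrivals. In that last case our answer is a control problem, which we do not solve in closed form.

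The difficulty is that an optimal transmitter must spend all but $o(\sqrt n)$ of a harvest that fluctuates by $\Theta(\sqrt n)$. It has to adapt to arrivals that the receiver never sees, and it has to run close to an empty battery, so outages and channel noise both affect decoding. To separate them we use the \emph{virtual policy} approach of Feng and Yang~\cite{FY}, developed for minimizing the age of information under erasures. They compare the actual transmitter, path by path, with virtual systems in which outages and channel errors can be analyzed apart, and they show that these systems approach a converse bound. For the Gaussian channel our virtual system is a battery with energy removal that never holds more than the true one. For DMCs it is a sequence of block policies that approaches the upper bound.

Several other ingredients have precedents. Scaling one Gaussian codebook with a power controller is known from fading channels~\cite{CS}. Battery-dependent spending is used in~\cite{SK}, and spreading a surplus over the remaining horizon gives logarithmic loss in revenue management~\cite{Jasin}. Decoders that allow for unknown changes to the codeword appear in~\cite{Yang,FYY}. Switching between inputs of different variance is the timid/bold coding of Wagner, Shende and Altu\u{g}~\cite{WSA}, where it is driven by channel feedback. Mahmood and Wagner~\cite{MW} find the second-order effect of a random codeword cost whose law is chosen by the designer, with no causality constraint.

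Sec.~\ref{sec:model} states the model. Sec.~\ref{sec:awgn} and Sec.~\ref{sec:dmc} treat Gaussian and discrete channels, Sec.~\ref{sec:ex} evaluates the results on examples, and Sec.~\ref{sec:con} concludes. Three proofs are placed in the appendix.

\section{System Model and Problem Formulation}\label{sec:model}
A memoryless channel $W$ has input alphabet $\Xc$. Sending $x$ costs $c(x)\ge0$ units of energy, and there is an idle letter $x_0$ with $c(x_0)=0$. Energy $E_k\geq0$ arrives in slot $k$. Unless stated otherwise, the $E_k$ are i.i.d.\ with mean $P>0$ and variance $\sigma^2<\infty$. We write $S_k:=\sum_{i\le k}(E_i-P)$, with $S_0=0$. Logarithms are natural.

The message $w$ is uniform on $\{1,\ldots,M\}$ and independent of the arrivals. The input $X_k$ is a function of $(w,E_1,\ldots,E_k)$ and must satisfy
\begin{equation}\label{eq:causal}
\sum_{i\le k}c(X_i)\le\sum_{i\le k}E_i,\qquad k=1,\ldots,n.
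\end{equation}
There is no feedback. The decoder sees only the output $Y=(Y_1,\ldots,Y_n)$. Our goal is to find the asymptotics of $M^*(n,\eps)$, the largest $M$ for which some code has average error probability at most a fixed $\eps\in(0,1)$.

Our codes use random codebooks and auxiliary randomness. They satisfy (\ref{eq:causal}) for every realization, so the randomness can be fixed without increasing the error probability. The results also hold for maximal error probability. Indeed, our constructions give the same expansions with $\eps-n^{-1/2}$ in place of $\eps$, and at least $M/\sqrt n$ messages of such a code have error probability at most $\eps$.

Both upper bounds start from a standard inequality~\cite{Hayashi,PPV}.

\begin{Lemma}\label{lem:conv}
For any code with error probability at most $\eps$ and any output density $Q$,
\[
\Pb\left[\log\frac{W^n(Y|X)}{Q(Y)}\le\log M-\log n\right]\le\eps+\frac1n .
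\]
\end{Lemma}
\begin{IEEEproof}
Condition on the arrivals, and let $\mathcal D_w$ be the decoding sets. The probability that the event occurs and decoding is correct is at most $\frac1M\sum_w\frac MnQ(\mathcal D_w)\le\frac1n$.
\end{IEEEproof}

\section{Coding Over the Gaussian Channel}\label{sec:awgn}
In this section $Y=X+Z$, where $Z$ is standard normal in $\mathbb R^n$, and $c(x)=x^2$. As in~\cite{FTO,FYY}, we allow block arrivals. Every slot of the $j$th block of $L$ slots receives energy $e_j$, and the $e_j$ are i.i.d.\ with a fixed law of mean $P$ and variance $\sigma^2$. The length $L$ may depend on $n$, with $L=o(n)$. The i.i.d.\ model is $L=1$. If $\sigma=0$, the model does not depend on $L$ and we take $L=1$. Define
\begin{equation}\label{eq:VL}
C:=\tfrac12\log(1+P),\qquad \lambda:=\frac1{2(1+P)},\qquad V_L:=\lambda^2\big(2P(P+2)+L\sigma^2\big).
\end{equation}
We call the arrivals \emph{regular} if $L$ is fixed and $\Eb[e_1^3]<\infty$. The symbol $\varrho_n$ stands for any sequence that is $o(\sqrt{nV_L})$ in general and $O(\log n)$ for regular arrivals.

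We may assume that $N:=n/L$ is an integer. This is because $M^*$ is nondecreasing in $n$, and rounding $n$ to a multiple of $L$ changes the expansions below by $O(L)$. The letter $K$ denotes constants that do not depend on $n$ or $L$.

\subsection{An Upper Bound}
With $Q$ the i.i.d.\ $\mathcal N(0,1+P)$ density, let
\[
\imath(x,y):=\log\frac{W^n(y|x)}{Q(y)}=nC+\lambda\|y\|^2-\tfrac12\|y-x\|^2 .
\]
Put $\bar Z:=n^{-1/2}\sum_kZ_k$, and note that $\Pb[\bar Z^2>\log n]\le2/\sqrt n$. We will compare $\imath-nC$ with
\[
\Gamma:=\lambda S_n+\lambda\sum_{k=1}^n\big(2\sqrt P Z_k-P(Z_k^2-1)\big),
\]
which has mean zero and variance $nV_L$. The next lemma shows that a loss caused by the battery needs to be controlled only in expectation.

\begin{Lemma}\label{lem:decouple}
Let $R\ge0$ be such that $(R,S_n)$ is independent of $Z$ and $\Eb[R]\le K(L\log(N+1)+\log n)$. Then
\[
\sup_t\left|\Pb[\Gamma\pm R\le t]-\Phi\big(t/\sqrt{nV_L}\big)\right|
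\]
tends to zero. For regular arrivals it is $O(\log n/\sqrt n)$.
\end{Lemma}
\begin{IEEEproof}
The two terms of $\Gamma$ are independent, and each is a sum of i.i.d.\ variables. For $R=0$ the supremum is therefore $o(1)$ by the central limit theorem, and $O(1/\sqrt n)$ for regular arrivals by the Berry--Esseen theorem. Since $N\to\infty$, we have $\Eb[R]=o(\sqrt{nV_L})$, and the first claim follows from Markov's inequality.

For the second claim, condition on $(R,S_n)$ and apply the Berry--Esseen theorem to the noise term. It falls in any given interval of length $R$ with probability at most $K(1+R)/\sqrt n$. Adding or subtracting $R$ thus changes $\Pb[\Gamma\le t]$ by at most $K(1+\Eb[R])/\sqrt n$.
\end{IEEEproof}

\begin{Theorem}[Upper Bound for the Gaussian Channel]\label{thm:Gup}
$\log M^*(n,\eps)\le nC+\sqrt{nV_L}\,\Phi^{-1}(\eps)+\varrho_n$.
\end{Theorem}
For $L=1$ and maximal error probability, this bound is due to Shenoy and Sharma~\cite{SS}. We prove the version needed here.

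\begin{IEEEproof}
Note that $\frac12-\lambda=\lambda P$. Condition on $X$ and the arrivals. By rotational invariance of $Z$, $\imath(X,Y)$ has the law of $nC+\lambda(s^2+2s\bar Z)-\lambda P\|Z\|^2$, where $s=\|X\|$. By (\ref{eq:causal}), $s\le s_0:=\sqrt{nP+S_n}$. Convexity in $s$ and the inequality $|s_0-\sqrt{nP}|\le|S_n|/\sqrt{nP}$ give
\[
s^2+2s\bar Z\le\max\{0,s_0^2+2s_0\bar Z\}\le(s_0+\bar Z)^2\le nP+S_n+2\sqrt{nP}\bar Z+\frac{S_n^2}{nP}+2\bar Z^2 .
\]
On $\{\bar Z^2\le\log n\}$ the information density is thus at most $nC+\Gamma+R$, where $R:=S_n^2/(2nP)+\log n$. Lemma~\ref{lem:conv} gives
\[
\Pb[\Gamma+R\le\log M-nC-\log n]\le\eps+3/\sqrt n .
\]
Since $\Eb[R]=L\sigma^2/(2P)+\log n$, Lemma~\ref{lem:decouple} completes the proof.
\end{IEEEproof}

\subsection{Optimal Online Encoding}
The proof above uses only the total harvest. To meet the bound, the transmitter should spend nearly everything while staying close to a codeword known to the receiver.

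Draw codewords $U(1),\ldots,U(M)\in\mathbb R^n$ with i.i.d.\ $\mathcal N(0,P)$ entries. Let $U$ be the codeword of the actual message, let $U^{(j)}$ be its $j$th block, and put $\Xi_j:=\|U^{(j)}\|^2/(LP)$. Each $\Xi_j$ is an average of squared standard normal variables, so
\begin{equation}\label{eq:mom}
\Eb[\Xi_j]=1,\qquad\Eb[\Xi_j^2]\le3,\qquad\Eb[\Xi_j^3]\le15 .
\end{equation}
Let $m_j:=N-j+1$ be the number of blocks left, and set $\beta:=1000P+\sigma^2/P$. We have not tried to optimize $\beta$.

\begin{Definition}[Best-effort Gain control (BG)]
The transmitter keeps a virtual battery level $b_j$, with $b_1=0$. In block $j$ it sets
\begin{equation}\label{eq:p}
p_j:=b_j\left(\frac1{m_j}+\frac P{b_j+\beta}\right)=P+\frac{b_j}{m_j}-\frac{P\beta}{b_j+\beta}.
\end{equation}
If $p_j\Xi_j\le b_j$, it sends $\sqrt{p_j/P}\,U^{(j)}$. Otherwise the block is an \emph{outage} and it sends zeros. In both cases,
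\begin{equation}\label{eq:b}
b_{j+1}:=(b_j+e_j-p_j\Xi_j)^+ .
\end{equation}
\end{Definition}

The last term of (\ref{eq:p}) pushes the battery away from zero, and the middle term empties it at the deadline. Together they imitate the drift of a Bessel bridge. Note that (\ref{eq:b}) removes energy even when the block is not sent.

\begin{Lemma}
BG satisfies (\ref{eq:causal}) on every sample path.
\end{Lemma}
\begin{IEEEproof}
Suppose the true battery holds at least $Lb_j$ at the start of block $j$. A block that is sent costs $Lp_j\Xi_j\le Lb_j$, so it is paid for entirely from stored energy. Whether or not it is sent, the true battery then holds at least $Lb_{j+1}$. The lemma follows by induction.
\end{IEEEproof}

\begin{Lemma}\label{lem:battery}
Under BG, $\Eb[b_j^2]\le K(m_j+1)$ for $1\le j\le N+1$, and $\sum_{j=1}^N\Eb[(b_j+\beta)^{-2}]\le K\log(N+1)$.
\end{Lemma}
The proof is in Appendix~\ref{app:battery}. We use the lemma to bound the mismatch $D:=\|X-U\|^2$ and the unspent energy $\Lambda:=nP+S_n-\|X\|^2\geq0$.

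\begin{Lemma}\label{lem:loss}
Under BG, $\Eb[D+\Lambda]\le KL\log(N+1)$.
\end{Lemma}
\begin{IEEEproof}
Let $O_j$ be the indicator of an outage in block $j$, and define
\[
d_j:=(\sqrt{p_j}-\sqrt P)^2\Xi_j+P\Xi_jO_j .
\]
Then $D\le L\sum_jd_j$. Since $p_j\le2(\sqrt{p_j}-\sqrt P)^2+2P$, (\ref{eq:b}) also gives
\[
\frac\Lambda L=\sum_j(e_j-p_j\Xi_j)+\sum_jp_j\Xi_jO_j\le b_{N+1}+2\sum_jd_j .
\]
An outage requires $\Xi_j\big(\frac1{m_j}+\frac P{b_j+\beta}\big)>1$, and $\Xi_j$ is independent of $b_j$. By (\ref{eq:mom}) and (\ref{eq:p}),
\[
\Eb[d_j\mid b_j]\le\frac{(p_j-P)^2}P+15P\left(\frac1{m_j}+\frac P{b_j+\beta}\right)^2\le K\left(\frac{b_j^2+1}{m_j^2}+\frac1{(b_j+\beta)^2}\right).
\]
Now sum over $j$ and apply Lemma~\ref{lem:battery}.
\end{IEEEproof}

\begin{Theorem}[Optimality of BG]\label{thm:G}
For the Gaussian EH channel with $\sigma^2<\infty$ and $L=o(n)$,
\[
\log M^*(n,\eps)=nC+\sqrt{nV_L}\,\big(\Phi^{-1}(\eps)+o(1)\big).
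\]
If $L$ is fixed and the arrivals have a finite third moment, then
\[
\log M^*(n,\eps)=nC+\sqrt{nV_L}\,\Phi^{-1}(\eps)+O(\log n).
\]
Both are achieved by BG with a decoder that outputs the codeword $U(w)$ nearest to $Y$.
\end{Theorem}
\begin{IEEEproof}
The decoder maximizes $\imath(U(w),Y)$. A wrong codeword $U'$ is independent of $Y$, and $\Eb[e^{\imath(U',y)}]=1$ for every $y$. By Markov's inequality and the union bound, the error probability is at most
\begin{equation}\label{eq:thr}
\Pb[\imath(U,Y)\le\log M+\log n]+1/n .
\end{equation}
Expanding the squares, with $v:=2\lambda U-(1-2\lambda)(X-U)$, we get
\[
\imath(U,Y)=nC+\lambda(nP+S_n-\Lambda)-D/2+\langle v,Z\rangle-\lambda P\|Z\|^2 .
\]
The noise is independent of $U$, $X$ and the arrivals. By rotational invariance, $\imath(U,Y)$ has the law of
\[
nC+\Gamma-\lambda\Lambda-D/2+\big(\|v\|-2\lambda\sqrt{nP}\big)\bar Z .
\]
The coefficient of $\bar Z$ is at most $\rho:=\big|\|U\|-\sqrt{nP}\big|+\sqrt D$ in absolute value. Moreover,
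\[
\Eb\big[(\|U\|-\sqrt{nP})^2\big]\le\frac{\Eb[(\|U\|^2-nP)^2]}{nP}=2P,
\]
so $\Eb[\rho^2]\le4P+2\Eb[D]$. Put $R:=\lambda\Lambda+\frac12(D+\rho^2+\log n)$. Since $\rho|\bar Z|\le\frac12(\rho^2+\bar Z^2)$, the quantity (\ref{eq:thr}) is at most
\[
\Pb[\Gamma-R\le\log M-nC+\log n]+3/\sqrt n .
\]
By Lemma~\ref{lem:loss}, $R$ satisfies the hypothesis of Lemma~\ref{lem:decouple}. The error probability is therefore at most $\eps$ for some $M$ with $\log M=nC+\sqrt{nV_L}\Phi^{-1}(\eps)-\varrho_n$. Theorem~\ref{thm:Gup} gives the reverse inequality.
\end{IEEEproof}

We note that the upper bound stated in the arXiv version of~\cite[Theorem~1]{FTO} has $\lambda^2L(3P^2+\sigma^2)$ in place of $V_L$. For $\eps<1/2$ and $3PL>2(P+2)$ it lies below the value in Theorem~\ref{thm:G}, so it cannot hold as stated in that range. The discrepancy is already visible at $\sigma=0$, where that bound depends on $L$ and the model does not.

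\section{Coding Over a Discrete Memoryless Channel}\label{sec:dmc}
Now let both alphabets be finite, and let the arrivals be i.i.d. Symbols can no longer be scaled, so the transmitter will adapt the composition of its codeword instead.

For an input distribution $\mu$, let $\mu(c)$ be its mean cost, $\mu W$ its output distribution and $I(\mu)$ its mutual information. Let
\[
V(\mu):=\sum_x\mu(x)\,\mathrm{Var}_{Y\sim W(\cdot|x)}\left[\log\frac{W(Y|x)}{\mu W(Y)}\right].
\]
The function $C(p):=\max\{I(\mu):\mu(c)\le p\}$ is concave and nondecreasing on $[0,\infty)$. Put $C:=C(P)$, and let $\lambda_-\ge\lambda_+\ge0$ be the left and right derivatives at $P$. Let $\Pi$ be the set of maximizers for $C(P)$, and fix $\mu^*\in\Pi$. Let $V_{\min}$ and $V_{\max}$ be the extreme values of $V$ on $\Pi$.

We use one fact about a mixture $\bar\mu=\int_0^1\mu_t\,dt$ with $\bar\mu(c)\le P$. Since $I(\bar\mu)-\int I(\mu_t)dt=\int\mathrm{KL}(\mu_tW\|\bar\mu W)dt$, we have $\int I(\mu_t)dt\le C$. Equality forces $\mu_tW=\bar\mu W$ for almost every $t$. Hence
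\begin{equation}\label{eq:mix}
\int_0^1I(\mu_t)\,dt=C\quad\Longrightarrow\quad\bar\mu\in\Pi\ \text{ and }\ \int_0^1V(\mu_t)\,dt=V(\bar\mu).
\end{equation}

\subsection{An Upper Bound}
For a continuous path $f$ on $[0,1]$ with $f(0)=0$, define
\[
\Psi(f):=\lambda_+f(1)+(\lambda_--\lambda_+)\min_{0\le t\le1}f(t).
\]
For a finite vector $z$, $\Psi(z)$ denotes the value on the polygonal path with increments $z$. One can read $\Psi$ as the information value of a fluctuation in the harvest: the deepest deficit is repaid at price $\lambda_-$, and what remains is spent at price $\lambda_+$.

\begin{Definition}[Limit Policy]
A limit policy consists of a filtered probability space, a standard Brownian motion $B$ of that filtration, and a progressively measurable process $(\mu_t)_{t\in[0,1]}$ of input distributions with $\int_0^t\mu_s(c)ds\le Pt$ for all $t$. Let $A:=\int_0^1V(\mu_t)dt$, and let $Z$ be an independent standard normal variable. The payoff is
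\[
T:=\begin{cases}\sigma\Psi(B)+\sqrt A\,Z&\text{if }\int_0^1I(\mu_t)dt=C,\\-\infty&\text{otherwise.}\end{cases}
\]
\end{Definition}
With the infimum taken over all limit policies, define
\begin{equation}\label{eq:r}
F(r):=\inf\Pb[T\le r],\qquad r_\eps:=\sup\{r:F(r)<\eps\}.
\end{equation}
The number $r_\eps$ is finite, since $A$ is bounded and the policy $\mu_t\equiv\mu^*$ has a finite payoff. We also need a discrete version.

\begin{Definition}[$J$-step Policy]
A $J$-step policy is a random vector $(g_j,\mu_j)_{j=1}^J$ such that, for each $j$, $g_j\sim\mathcal N(0,1/J)$ is independent of $(g_i,\mu_i)_{i<j}$, and $\sum_{i\le j}\mu_i(c)\le jP$. With $A_J:=\frac1J\sum_jV(\mu_j)$, its payoff is $T_J:=\sigma\Psi(g)+\sqrt{A_J}Z$ if $\sum_jI(\mu_j)=JC$, and $T_J:=-\infty$ otherwise. We put $F_J(r):=\inf\Pb[T_J\le r]$.
\end{Definition}
Here $\mu_j$ may depend on $g_j$, so a causal transmitter can apply it only one step late, after a first step with $\mu^*$. Let $g_{J+1}$ be an independent copy of $g_1$, and put $\theta:=\sqrt{J/(J+1)}$. The \emph{delayed payoff} $T_J^+$ is $-\infty$ when $T_J$ is, and otherwise
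\[
T_J^+:=\theta\sigma\Psi(g_1,\ldots,g_{J+1})+\sqrt{\frac{V(\mu^*)+JA_J}{J+1}}\,Z .
\]
When the payoffs are finite,
\begin{equation}\label{eq:delay}
|T_J^+-T_J|\le(1-\theta)\sigma|\Psi(g_1,\ldots,g_J)|+\sigma\lambda_-|g_{J+1}|+\sqrt{V_{\max}/(J+1)}\,|Z| .
\end{equation}
The law of the right side does not depend on the policy, and it tends to zero in probability as $J\to\infty$.

\begin{Lemma}\label{lem:F}
(i) For all $r$, $J$ and $\eta>0$, $F_J(r)\le F(r)\le\liminf_{J'\to\infty}F_{J'}(r+\eta)$. (ii) $F(r)>\eps$ for every $r>r_\eps$.
\end{Lemma}
The proof is in Appendix~\ref{app:F}.

Next we isolate the channel noise. Take disjoint blocks of slots in $\{1,\ldots,n\}$, of lengths $\ell_j$. If the input $x$ has type $\tau_j$ on block $j$, put
\[
\imath_\tau(x,y):=\sum_j\ \sum_{k\in\text{block }j}\log\frac{W(y_k|x_k)}{\tau_jW(y_k)},
\]
with the value $-\infty$ if a numerator vanishes.

\begin{Lemma}\label{lem:noise}
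The function $V$ is continuous. Given $X=x$, the L\'evy distance between the law of $n^{-1/2}\big(\imath_\tau(x,Y)-\sum_j\ell_jI(\tau_j)\big)$ and $\mathcal N\big(0,\frac1n\sum_j\ell_jV(\tau_j)\big)$ tends to zero as $n\to\infty$, uniformly in $x$ and the blocks.
\end{Lemma}
\begin{IEEEproof}
If $\mu(x)W(y|x)>0$, then $\big|\log\frac{W(y|x)}{\mu W(y)}\big|\le K+\log\frac1{\mu(x)}$. Since $u\log^3u\to0$ as $u\to0$, this gives the continuity of $V$. It also shows that the third absolute central moments of the terms of $\imath_\tau$ sum to at most $Kn$. These terms are independent, with total mean $\sum\ell_jI(\tau_j)$ and total variance $\sum\ell_jV(\tau_j)$. Use the Berry--Esseen theorem if that variance exceeds $n^{3/4}$, and Chebyshev's inequality otherwise.
\end{IEEEproof}

\begin{Theorem}[Upper Bound for DMCs]\label{thm:Dup}
$\log M^*(n,\eps)\le nC+r_\eps\sqrt n+o(\sqrt n)$.
\end{Theorem}
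The proof, given in Appendix~\ref{app:Dup}, shows that the block types of any sequence of codes converge along a subsequence to a $J$-step policy.

\subsection{Optimal Online Encoding}
We now turn a $J$-step policy into a virtual transmitter whose battery may go negative. It follows the policy in long \emph{main} blocks and corrects its energy balance in short \emph{settlement} blocks.

Fix a $J$-step policy and $\eta>0$. Let $\ell':=2\lfloor n^{3/4}\rfloor$, and let $\ell$ be the largest even integer with
\[
n_0:=n-(J+1)(\ell+\ell')\ge\eta\sqrt n .
\]
Thus $n_0=\eta\sqrt n+O(1)$. The first $n_0$ slots are idle. They are followed, for $j=0,\ldots,J$, by main block $j$ of length $\ell$ and settlement block $j$ of length $\ell'$.

Let $h_{j+1}$ be the harvest in main block $j$ minus $\ell P$. Put $H_j:=h_1+\cdots+h_j$ and $\uH_j:=\min_{0\le i\le j}H_i$, with $H_0=0$. Define
\[
\Delta_j:=\uH_{j+1}-\uH_j\quad(0\le j<J),\qquad\Delta_J:=H_{J+1}-\uH_J .
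\]
Let $g_j\sim\mathcal N(0,1/J)$ be the quantile transform of $h_j$, with independent randomization at atoms. The $g_j$ are independent. By the central limit theorem the normalized quantile functions converge, so
\begin{equation}\label{eq:couple}
h_j/\sqrt n-\theta\sigma g_j\to0\quad\text{in probability.}
\end{equation}
Set $\mu_0:=\mu^*$. For $1\le j\le J$, draw $\mu_j$ from its conditional law under the policy, given $g_1,\ldots,g_j$ and $\mu_1,\ldots,\mu_{j-1}$. It is available when main block $j$ begins, and $(g_j,\mu_j)_{j=1}^J$ has exactly the law of the policy.

\begin{Definition}[Block coding with Energy Settlement (BES$_{J,\eta}$)]
For each message, each block and each type, the codebook holds an independent word, uniform on that type class. In each block the virtual transmitter sends the word of its message with the following type. In main block $j$, the type is obtained from $\mu_j$ by rounding the mass of every letter other than $x_0$ down to a multiple of $1/\ell$. In settlement block $j$, it maximizes $I$ among the types of length $\ell'$ with mean cost at most $(P+\Delta_j/\ell')^+$. The actual transmitter sends the virtual symbol when it has the energy, and $x_0$ otherwise.
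\end{Definition}

The actual transmitter satisfies (\ref{eq:causal}). It agrees with the virtual one on every path on which the virtual battery stays nonnegative. Its error probability is thus at most the sum of two terms: the probability of a virtual outage, which does not involve the noise, and the virtual error probability, which does not involve outages. Below, $o_P(\sqrt n)$ denotes a term whose ratio to $\sqrt n$ tends to zero in probability, with $J$ and $\eta$ fixed.

\begin{Lemma}\label{lem:outage}
There is $\kappa>0$, depending only on $P$, $\sigma$ and $c$, such that under BES$_{J,\eta}$
\[
\limsup_{n\to\infty}\Pb[\text{the virtual battery becomes negative}]\le6(J+1)e^{-\kappa\eta^2(J+1)} .
\]
\end{Lemma}
\begin{IEEEproof}
We may assume $\bar c:=\max_xc(x)>0$. Let $\Sigma_k$ be the centered partial sums of the costs of a word that is uniform on a type class of even length $\ell$. Then $\Sigma_k/(\ell-k)$ is a martingale~\cite{Serfling}. Hoeffding's bound for sampling without replacement~\cite{Hoeffding} gives $\Eb[e^{s\Sigma_{\ell/2}}]\le e^{s^2\ell\bar c^2/16}$ for all real $s$. Applying Doob's inequality to the first half of the word and of its reversal, we obtain
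\begin{equation}\label{eq:serf}
\Pb\big[\max_k|\Sigma_k|\ge u\big]\le4e^{-u^2/(\bar c^2\ell)} .
\end{equation}
Take $u:=P\eta\sqrt n/3$, and recall that $\ell\le n/(J+1)$. By Donsker's theorem, the limiting probability that a centered partial sum of the harvest in a given main block reaches $u$ in absolute value is at most $2\exp(-P^2\eta^2(J+1)/(18\sigma^2))$, and it is zero if $\sigma=0$. Outside an event of the stated probability, the fluctuations of cost and of harvest are therefore both below $u$ in every main block.

The fluctuations in the idle slots and the settlement blocks are $o_P(\sqrt n)$, by (\ref{eq:serf}) and Kolmogorov's inequality. Also, $P+\Delta_j/\ell'>0$ with probability tending to one. Up to $o_P(\sqrt n)$, the battery at the start of main block $j$ is therefore at least
\[
Pn_0+(H_j-\uH_j)+\ell\sum_{0\le i<j}(P-\mu_i(c)).
\]
The last two terms are nonnegative. During the main block the last term moves linearly to its next value, so the battery stays above $Pn_0-2u\ge u$. During the settlement block the middle term moves linearly from $H_{j+1}-\uH_j\ge h_{j+1}>-u$ to $H_{j+1}-\uH_j-\Delta_j\ge0$. The battery thus stays above $u-o_P(\sqrt n)$ from the end of the idle slots onward.
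\end{IEEEproof}

\begin{Lemma}\label{lem:dec}
Let $M=\lceil e^{nC+t\sqrt n}\rceil$. There is a decoder whose error probability under the virtual transmitter has limit superior at most $\Pb[T_J^+\le t+\eta(C+1)]$.
\end{Lemma}
\begin{IEEEproof}
There are at most $N_0:=(n+1)^{(2J+2)|\Xc|}$ tuples $\tau$ of block types. Write $x(w,\tau)$ for the corresponding codeword. The decoder outputs the unique $w$ such that $\imath_\tau(x(w,\tau),Y)>\log(MnN_0^2)$ for some $\tau$.

The uniform law on a type class is at most $(n+1)^{|\Xc|}$ times the i.i.d.\ law of that type. Hence $\Eb[e^{\imath_\tau(x(w,\tau),y)}]\le N_0$ for every $y$ and $\tau$. The words of wrong messages are independent of $Y$, so the probability that any wrong message passes the test is at most $1/n$.

It remains to show that the true message passes with the tuple actually used. Rounding a distribution to a type of length $\ell$ changes $\ell I$ by $O(\log n)$, and likewise for $\ell'$. Since $\Delta_j/\sqrt n$ is tight and $\ell'/\sqrt n\to\infty$,
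\[
\ell'C\big((P+\Delta_j/\ell')^+\big)=\ell'C+\lambda_+\Delta_j^+-\lambda_-\Delta_j^-+o_P(\sqrt n).
\]
The $\Delta_j$ with $j<J$ are nonpositive and sum to $\uH_J$. Considering the two signs of $\Delta_J$, we find
\[
\sum_{j=0}^J(\lambda_+\Delta_j^+-\lambda_-\Delta_j^-)=\Psi(h_1,\ldots,h_{J+1}).
\]
By (\ref{eq:couple}), on the event $\sum_{j=1}^JI(\mu_j)=JC$ the conditional mean of $\imath_\tau(X,Y)$ given the input is
\[
nC+\sqrt n\,\big(\theta\sigma\Psi(g_1,\ldots,g_{J+1})-\eta C\big)+o_P(\sqrt n).
\]
Its conditional variance is $n\big(\frac{V(\mu^*)+JA_J}{J+1}+o(1)\big)$. The law of $(g,\mu)$ does not depend on $n$, and $\log(nN_0^2)=o(\sqrt n)$. Lemma~\ref{lem:noise} now gives the claim.
\end{IEEEproof}

\begin{Theorem}[Optimality of BES]\label{thm:D}
For every DMC with a zero-cost letter, every i.i.d.\ arrival process with $P>0$ and $\sigma^2<\infty$, and every $\eps\in(0,1)$,
\[
\log M^*(n,\eps)=nC(P)+r_\eps\sqrt n+o(\sqrt n),
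\]
where $r_\eps$ is given by (\ref{eq:r}).
\end{Theorem}
\begin{IEEEproof}
Fix $r<r_\eps$, $\eta>0$ and $\eps'\in(F(r),\eps)$. By Lemma~\ref{lem:F}(i), for every $J$ there is a $J$-step policy with $\Pb[T_J\le r]\le\eps'$. By (\ref{eq:delay}), we can choose $J$ so large that
\[
\Pb[T_J^+\le r-\eta]+6(J+1)e^{-\kappa\eta^2(J+1)}<\eps .
\]
By Lemmas~\ref{lem:outage} and~\ref{lem:dec}, BES$_{J,\eta}$ with $t=r-\eta(C+2)$ has error probability below $\eps$ for all large $n$. Let $\eta\downarrow0$ and $r\uparrow r_\eps$, and combine the result with Theorem~\ref{thm:Dup}.
\end{IEEEproof}

\begin{Corollary}\label{cor}
Suppose $V_{\min}=V_{\max}=V$, as happens when the optimal input is unique. Then $r_\eps$ is the $\eps$-quantile of
\[
\sqrt V Z+\sigma\lambda_+B_1+\sigma(\lambda_--\lambda_+)\min_{0\le t\le1}B_t .
\]
If in addition $C(\cdot)$ is differentiable at $P$, which holds whenever $P$ is not the cost of a letter, then
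\begin{equation}\label{eq:gauss}
r_\eps=\sqrt{V+C'(P)^2\sigma^2}\ \Phi^{-1}(\eps).
\end{equation}
\end{Corollary}
\begin{IEEEproof}
By (\ref{eq:mix}), every limit policy has $T\le\sigma\Psi(B)+\sqrt VZ$, with equality for $\mu_t\equiv\mu^*$. Only the claim about differentiability remains. For any $\lambda\in[\lambda_+,\lambda_-]$, $\mu^*$ maximizes $I(\mu)-\lambda(\mu(c)-P)$ over all $\mu$, with value $C$. The Kuhn--Tucker conditions give $\mathrm{KL}(W(\cdot|x)\|\mu^*W)=C+\lambda(c(x)-P)$ whenever $\mu^*(x)>0$. If $c(x)\ne P$, this determines $\lambda$.
\end{IEEEproof}

\section{Examples}\label{sec:ex}
\subsection{Gaussian Channel}
Take $L=1$, exponential arrivals with $P=\sigma^2=1$, and $\eps=0.01$. By Theorem~\ref{thm:G}, the coefficient of $\sqrt n$ is $\sqrt{7/16}\,\Phi^{-1}(0.01)\approx-1.54$ nats. The achievable coefficients in~\cite{SS,FTO,FYY} are all below $-2.9$. In the second-order approximation, they call for more than three times the necessary blocklength at a given gap to capacity.

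For $\sigma=0$, (\ref{eq:VL}) is the ordinary Gaussian dispersion, although an i.i.d.\ Gaussian codebook on its own gives the larger value $P/(1+P)$. The reason is that BG also corrects the fluctuation of the codeword's own energy.

\subsection{Discrete Memoryless Channels}
\emph{Noiseless binary channel.} Let $c(x)=x$ on $\{0,1\}$ and $P<1/2$, as in the channel of~\cite{Yang}. Then $V=0$, and (\ref{eq:gauss}) gives $r_\eps=\sigma\log\frac{1-P}P\,\Phi^{-1}(\eps)$.

\emph{A corner.} Take a binary symmetric channel with capacity $C_0>0$ and dispersion $V_0$, and give both inputs cost one. Add an idle letter whose output is uniform. Then $C(p)=C_0\min\{p,1\}$. At $P=1$ we have $\lambda_-=C_0$ and $\lambda_+=0$. By the reflection principle, $r_\eps$ is the $\eps$-quantile of $\sqrt{V_0}Z-\sigma C_0|Z'|$, where $Z'$ is an independent standard normal variable. Without crossovers, $r_\eps=\sigma\log2\cdot\Phi^{-1}(\eps/2)$. For $\sigma>0$ this is negative for every $\eps$, so no formula of the form (\ref{eq:gauss}) holds.

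\emph{Unequal variances.} Suppose $\lambda_-=\lambda_+=\lambda$, $\lambda\sigma>0$ and $V_{\min}<V_{\max}$. Every constant policy in $\Pi$ has median payoff zero. Now start with an input of variance $V_{\min}$, and switch at time $1/2$ to one of variance $V_{\max}$ if $B_{1/2}<0$. Given $B_{1/2}$, the payoff is normal with mean $\lambda\sigma B_{1/2}$, and its variance has been raised exactly when that mean is negative. Hence $\Pb[T\le0]<1/2$, and $r_{1/2}>0$. Adaptive policies are therefore needed in (\ref{eq:r}), even though the channel has no feedback.

\section{Conclusions}\label{sec:con}
We determined the second-order coding rate of an EH transmitter with an infinite battery, for the Gaussian channel and for every DMC with a zero-cost letter. In both cases a virtual system let us bound the effect of the battery separately from that of the noise. For the Gaussian channel with regular arrivals, the upper bound uses only the total harvest, so energy causality costs at most $O(\log n)$ nats. The exact coefficient of $\log n$ remains open. So do the size of the remainder for DMCs and a closed form for $r_\eps$ when $V_{\min}<V_{\max}$.

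\appendix
\subsection{Proof of Lemma~\ref{lem:battery}}\label{app:battery}
Fix $j\le N$ and drop it from the notation. Put $b':=b_{j+1}$, $a:=b+\beta$, $a':=b'+\beta$ and $\xi:=e-p\Xi$. The variables $b$, $e$ and $\Xi$ are independent. By (\ref{eq:p}),
\[
\Eb[\xi\mid b]=\frac{P\beta}a-\frac bm,\qquad 0\le p\le P+\frac bm,\qquad\frac pa\le\frac Pa+\frac1m .
\]

For the first claim, (\ref{eq:mom}) gives $\mathrm{Var}[\xi\mid b]\le\sigma^2+2p^2\le\sigma^2+4P^2+4b^2/m^2$. Since $b'^2\le(b+\xi)^2$,
\[
\Eb[b'^2\mid b]\le\left(1-\frac2m+\frac5{m^2}\right)b^2+K_0,\qquad K_0:=2P\beta+5P^2+\sigma^2 .
\]
For $m\ge10$ the factor in parentheses is at most $1-\frac3{2m}$, so $\Eb[b^2]\le2K_0m$ implies $\Eb[b'^2]\le2K_0(m-1)$. Starting from $b_1=0$, we get $\Eb[b_j^2]\le2K_0m_j$ whenever $m_j\ge9$. At most nine steps remain. Each multiplies the bound by at most $4$ and adds $K_0$. This proves the first claim.

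For the second claim, put $y:=\xi/a$, so that $a'=\max\{a(1+y),\beta\}$. We have $\log(1+y)\ge y-y^2$ for $y\ge-\frac12$, and $y-y^2<0$ for $y<-\frac12$. Therefore
\begin{equation}\label{eq:log}
\log\frac{a'}a\ge y-y^2-\lv_{\{y<-1/2\}}\log\frac a\beta .
\end{equation}
Using $\xi^2\le e^2+p^2\Xi^2$ and (\ref{eq:mom}), we get
\[
\Eb[y\mid b]\ge\frac{P\beta}{a^2}-\frac1m,\qquad\Eb[y^2\mid b]\le\frac{7P^2+\sigma^2}{a^2}+\frac6{m^2}.
\]
If $y<-\frac12$, then $\Xi(P/a+1/m)>\frac12$, so $\Xi>a/(4P)$ or $\Xi>m/4$. By Markov's inequality for $\Xi^3$,
\[
\Pb\left[y<-\tfrac12\,\middle|\, b\right]\le960\left(\frac{P^3}{a^3}+\frac1{m^3}\right).
\]
Finally, $\log(a/\beta)\le a/P$ and $P\beta-\sigma^2-967P^2=33P^2$. Substituting into (\ref{eq:log}) yields
\[
\Eb\left[\log\frac{a'}a\,\middle|\,b\right]\ge\frac{33P^2}{a^2}-\frac7m-\frac{960}{m^3}\log\frac a\beta .
\]
Since $b_j\le\sum_{i<j}e_i$, Jensen's inequality gives $\Eb[\log(a_j/\beta)]\le\log(N+1)$ for all $j\le N+1$. Take expectations and sum over $j$. The left side telescopes, with $a_1=\beta$, and so
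\[
33P^2\sum_{j=1}^N\Eb[a_j^{-2}]\le\Big(1+960\sum_{m\ge1}m^{-3}\Big)\log(N+1)+7\sum_{m=1}^N\frac1m .
\]
This proves the second claim.

\subsection{Proof of Lemma~\ref{lem:F}}\label{app:F}
(i) Given a limit policy, let $g_j$ be the increment of $B$ over $[\frac{j-1}J,\frac jJ]$, and let $\mu_j$ be the average of $\mu_t$ over that interval. This is a $J$-step policy, and $\Psi(g)\ge\Psi(B)$. If $T$ is finite, then concavity of $I$ and (\ref{eq:mix}) give $\sum_jI(\mu_j)=JC$ and $A_J=V(\bar\mu)=A$. Thus $T_J\ge T$, and $F_J\le F$.

Conversely, take a $J$-step policy. Build a Brownian motion $B$ with increments $\theta g_1,\ldots,\theta g_{J+1}$ on the grid of mesh $1/(J+1)$, filling in the grid with independent Brownian bridges. On $[\frac j{J+1},\frac{j+1}{J+1})$ use the distribution $\mu_j$, with $\mu_0=\mu^*$. The increments of $B$ after time $\frac j{J+1}$ are independent of the earlier path together with $\mu_1,\ldots,\mu_j$. So $B$ is a Brownian motion in the filtration generated by $B$ and the control, and we have a limit policy.

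Its payoff $T$ is finite exactly when $T_J^+$ is. In that case the two differ by at most $\sigma\lambda_-$ times the largest oscillation of $B$ over a grid interval. Together with (\ref{eq:delay}), this gives $\Pb[T\le r]\le\Pb[T_J\le r+\eta]+o(1)$ as $J\to\infty$, uniformly over policies. The second inequality follows.

(ii) Suppose that $r_\eps<r'<r''$ and $F(r'')\le\eps$. Since $F(r')\ge\eps$, there is a sequence of limit policies along which $\Pb[T\le r'']\to\eps$ and $\Pb[r'<T\le r'']\to0$. Put $G:=\sigma\Psi(B)$, and let $\chi$ be the indicator that $T$ is finite. Along a subsequence, $(G,A,\chi)$ converges in law, and the law of $G$ does not change. In the limit, with $Z$ independent, the portmanteau theorem gives
\[
\Pb[\chi=1,\ r'<G+\sqrt AZ<r'']=0,\qquad\Pb[\chi=1,\ G+\sqrt AZ\ge r'']\ge1-\eps .
\]
The first relation forces $A=0$ almost surely on $\{\chi=1\}$. By (\ref{eq:mix}), $A\ge V_{\min}$ on this event. The second relation then gives $V_{\min}=0$ and $\Pb[G\ge r'']\ge1-\eps$.

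A constant policy in $\Pi$ with variance zero has payoff $G$, so $\Pb[G\le r']\ge F(r')\ge\eps$. Hence $G$ has mass on both sides of $(r',r'')$ and none inside it. But $\Psi$ is continuous and the support of Wiener measure is connected, so the support of $G$ is an interval. This is a contradiction.

\subsection{Proof of Theorem~\ref{thm:Dup}}\label{app:Dup}
Suppose that for infinitely many $n$ there is a code with $\log M\ge nC+r\sqrt n$ and error probability at most $\eps$. We show that $r\le r_\eps$.

Fix $J$, and cut the slots into $J$ blocks at the points $n_j:=\lfloor jn/J\rfloor$, $0\le j\le J$. Let $\ell_j$ be the length of block $j$, let $\tau_j$ be the type of $X$ on it, and put $\zeta_j:=(S_{n_j}-S_{n_{j-1}})/\sqrt n$. Following Hayashi's use of a mixture over types~\cite{Hayashi}, let $Q$ be the uniform mixture of $\prod_j(\nu_jW)^{\ell_j}$ over all tuples $\nu$ of block types. There are at most $(n+1)^{J|\Xc|}$ tuples, so Lemma~\ref{lem:conv} gives
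\begin{equation}\label{eq:event}
\Pb\big[\imath_\tau(X,Y)\le nC+r\sqrt n-(J|\Xc|+1)\log(n+1)\big]\le\eps+1/n .
\end{equation}

Let $\Theta_j:=\sum_{k\le n_j}(c(X_k)-P)$. By (\ref{eq:causal}), $\Theta_j\le S_{n_j}$. Concavity gives $I(\tau_j)\le C+\lambda_\pm(\tau_j(c)-P)$ with either sign. Using $\lambda_-$ for $j\le i$ and $\lambda_+$ for $j>i$, we get
\[
\sum_j\ell_jI(\tau_j)-nC\le\lambda_-\Theta_i+\lambda_+(\Theta_J-\Theta_i)\le\lambda_+S_n+(\lambda_--\lambda_+)S_{n_i}.
\]
Minimizing over $0\le i\le J$ yields
\begin{equation}\label{eq:mean}
\sum_j\ell_jI(\tau_j)\le nC+\sqrt n\,\Psi(\zeta).
\end{equation}

The vectors $(\zeta,\tau)$ are tight, so they converge in law along a subsequence. By the central limit theorem we can write the limit as $(\sigma g,\mu)$ with $g_j\sim\mathcal N(0,1/J)$. If $\sigma=0$, we take the $g_j$ i.i.d.\ and independent of $\mu$. Since encoding is causal, $\zeta_j$ is independent of $(\zeta_i,\tau_i)_{i<j}$, and independence survives in the limit. Since $\Theta_j/n\le S_{n_j}/n\to0$ in probability, we also have $\sum_{i\le j}\mu_i(c)\le jP$ almost surely. Hence $(g,\mu)$ is a $J$-step policy.

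Put $\Omega:=n^{-1/2}\big(\imath_\tau(X,Y)-\sum_j\ell_jI(\tau_j)\big)$. By Lemma~\ref{lem:noise}, $(\zeta,\tau,\Omega)$ converges in law to $(\sigma g,\mu,\sqrt{A_J}Z)$. For $\delta>0$, consider the event
\[
\Big\{\tfrac1J\textstyle\sum_jI(\tau_j)<C-\delta,\ \Omega<1/\delta\Big\}\ \cup\ \big\{\Psi(\zeta)+\Omega<r-\delta\big\}.
\]
It is defined by an open set of values of $(\zeta,\tau,\Omega)$. For large $n$ it is contained in the event in (\ref{eq:event}); for its second part this follows from (\ref{eq:mean}). Applying the portmanteau theorem and letting $\delta\downarrow0$, we obtain $\Pb[T_J<r]\le\eps$.

Thus $F_J(r-\eta)\le\eps$ for all $J$ and all $\eta>0$. Lemma~\ref{lem:F}(i) gives $F(r-2\eta)\le\eps$, and Lemma~\ref{lem:F}(ii) gives $r-2\eta\le r_\eps$. Letting $\eta\downarrow0$ completes the proof.

\end{document}
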